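\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\title{Non-abelian reciprocity and finite descent\\ on arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
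\maketitle

\begin{abstract}
Overkamp showed that Kim's non-abelian reciprocity law cuts out the descent set for nilpotent group schemes of odd order, provided that the variety is smooth, has a rational point and satisfies two cohomological conditions. We prove such a comparison, level by level, for every geometrically connected variety over a number field, for every set of primes, and for solvable as well as nilpotent groups. The result is sharp. It does not extend to non-solvable groups, and for every $n\geq2$ there is a smooth projective threefold, satisfying both cohomological conditions, whose lack of rational points is explained at level $n$ but not by the lower levels together with the Brauer group. We also prove Kim's conjecture for curves of genus at least two which map non-trivially to an abelian variety with finite Mordell--Weil and Tate--Shafarevich groups. This includes the modular curves $X_0(N)$ and $X_1(N)$ of genus at least two over $\Q$.
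\end{abstract}

\noindent\textbf{Keywords}: Finite descent obstruction, Non-abelian reciprocity, Hasse principle, Rational points\\
\textbf{Mathematics Subject Classification}: 11G35, 14G05, 14G12

\tableofcontents

\section*{Introduction}

Throughout this paper, $F$ is a number field with absolute Galois group $\Gamma_F$ and ring of ad\`eles $\A_F$. A \emph{variety} is a geometrically connected separated $F$-scheme $X$ of finite type, and $\overline X$ is its base change to $\overline F$. We are concerned with two ways of narrowing down the position of $X(F)$ in $X(\A_F)$. The first is descent \cite{HSk}. An adelic point \emph{survives} a torsor $Y\to X$ under a finite $F$-group scheme $G$ if it lifts to an adelic point of a twist of $Y$. For a class $\CC$ of finite groups, let $X(\A_F)^{\CC}$ be the set of adelic points which survive all torsors with $G(\overline F)\in\CC$. The class of all finite groups gives the finite descent set $X(\A_F)^{\text{f-cov}}$.

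The second is Kim's non-abelian reciprocity law \cite{K}. Let $T_n$ be the graded pieces of the lower central series of the prime-to-$2$ fundamental group of $\overline X$. Kim assumes that $X$ is smooth and has a rational point, that the $T_n$ are torsion-free ([Coh 1]), and that they have no local Galois invariants at finite places ([Coh 2]). He constructs a sequence of reciprocity maps, each defined on the kernel of the preceding one, whose kernels contain $X(F)$. Overkamp \cite[Theorem 3.11]{O} proved that for quasi-projective $X$ satisfying these hypotheses, the kernel $X(\A_F)^{n+1}_n$ of Kim's map $\rec_n$ is the descent set for groups of odd order and nilpotency class $\leq n$.

The descent sets make sense without any of these hypotheses, and we shall remove all of them. Fix an arbitrary set $M$ of primes. For a profinite group $G$ put $G^{[1]}=G$ and either
\[
G^{[n+1]}=\overline{[G,G^{[n]}]}\quad(\text{the \emph{nilpotent case}})\qquad\text{or}\qquad G^{[n+1]}=\overline{[G^{[n]},G^{[n]}]}\quad(\text{the \emph{solvable case}}).
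\]
Let $\CC_n$ be the class of finite $M$-groups $G$ with $G^{[n+1]}=1$. When $M$ consists of all primes we write $\mathrm{Nil}_n$ and $\mathrm{Sol}_n$ for these two classes. In Section \ref{sec:construction} we define reciprocity maps $\rec_n$ and their successive kernels
\[
X(\A_F)=R_0(X)\supseteq R_1(X)\supseteq\dots\supseteq R_\infty(X):=\bigcap_nR_n(X)\supseteq X(F).
\]
As with Massey products, $\rec_n(x)$ is in general a set of values, and $x$ lies in the kernel if one of them is zero. Our main result is the following.

\begin{theorem}[Theorem \ref{main}]
For every variety $X$, every set of primes $M$ and every $n$, in the nilpotent as well as in the solvable case,
\[R_n(X)=X(\A_F)^{\CC_n}.\]
\end{theorem}

Under Kim's hypotheses $R_n(X)=X(\A_F)_n^{n+1}$, so this contains Overkamp's theorem. For normal $X$ we describe the indeterminacy of $\rec_n$ in the nilpotent case (Theorem \ref{values}). It is caused only by torsion and, at the prime $2$, by real places. We also find that [Coh 1] implies [Coh 2].

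It is natural to ask whether all levels are needed, and whether reciprocity accounts for the whole finite descent obstruction. The next result answers both questions.

\begin{theorem}[Theorem \ref{strict} and Proposition \ref{finitegroups}]
Let $n\geq2$. Over every number field there are smooth projective threefolds $X$, $W$, $W'$ with the following properties.
\begin{enumerate}
\item[(i)] $X$ satisfies all of Kim's hypotheses, and his maps $\rec_1,\dots,\rec_n$ are all non-zero.
\item[(ii)] $W$ satisfies {\rm[Coh 1]} and {\rm[Coh 2]}, and
\[W(\A_F)^{\Br}\cap W(\A_F)^{\mathrm{Nil}_{n-1}}\neq\emptyset,\qquad W(\A_F)^{\mathrm{Nil}_n}=\emptyset.\]
\item[(iii)] $R_\infty(W')\neq\emptyset$ for both series and every $M$, but $W'(\A_F)^{\text{\rm f-cov}}=\emptyset$.
\end{enumerate}
\end{theorem}

For smooth projective curves of genus at least two, more is expected. Kim conjectures \cite[\S1]{K} that the projection $X(F_v)_\infty$ of his locus to $X(F_v)$ equals $X(F)$ at every odd place $v$ of good reduction. We do not prove this for all curves, but we obtain the following case.

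\begin{theorem}[Theorem \ref{curves}]
Let $X$ be a smooth projective curve of genus at least two with a non-constant map to an abelian variety $A$ for which $A(F)$ and $\Sha(A)$ are finite. Then $X(F_v)_\infty=X(F)$ for every finite place $v\nmid2$.
\end{theorem}

Let us explain how these results relate to earlier work. Pridham \cite{Pr} has already freed Kim's construction from base points and cohomological conditions, by replacing the subsets of $X(\A_F)$ with an obstruction tower of spaces. Section \ref{sec:construction} is a variant of this idea in terms of cochains, with the archimedean places included. Harari and Stix \cite[Theorem 2.1]{HS} characterise the adelic points coming from a section of a quotient of $\pi_1(X)$ by means of torsors under \emph{arbitrary} finite groups with restricted geometric monodromy. To restrict the structure group itself, they must assume that a section exists. The new step in our main theorem is that descent under $\CC_n$ alone produces this section (Proposition \ref{splitting}). For abelian groups this is in the spirit of classical descent theory \cite{Sk}.

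Harari \cite{Ha} showed that non-abelian fundamental groups give obstructions to weak approximation beyond that of Brauer and Manin, and (iii) uses his argument. We know of no earlier examples as in (i) and (ii), where all the $T_i$ are required to be torsion-free. Finally, if covers of even order are allowed, Stoll \cite[\S8]{S} proved that abelian descent determines the rational points of the curves in the last theorem; see also \cite{BKL}. In Kim's setting abelian descent does not suffice, and our proof uses the whole nilpotent tower.

\section{Kim's construction for an arbitrary variety}\label{sec:construction}

For each place $v$ fix a decomposition group $\Gamma_v\subseteq\Gamma_F$, and for finite $v$ let $I_v$ be its inertia group. By an \emph{extension} we mean a surjection $E\to\Gamma_F$ of profinite groups. Sections are continuous homomorphisms, and \emph{conjugate} always means conjugate by an element of the kernel. A \emph{local family} in $E$ consists of sections $s_v\colon\Gamma_v\to E$, one for each place, such that every open normal subgroup of $E$ contains $s_v(I_v)$ for almost all $v$. This condition is preserved by conjugating the $s_v$, by morphisms of extensions, and by passing to a subextension containing all the images. A section $s\colon\Gamma_F\to E$ \emph{matches} the family if $s|_{\Gamma_v}$ is conjugate to $s_v$ for all $v$. The family is \emph{global} if some section matches it.

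The following lemma is well known; compare \cite[\S1]{HS}.

\begin{lemma}\label{compact}
Let $(s_v)$ be a local family in an extension $E$ with kernel $G$.
\begin{enumerate}
\item[(i)] If $G$ is finite, only finitely many sections are conjugate to $s_v$ at all finite places $v$.
\item[(ii)] Let $(N_i)$ be a downward directed family of closed subgroups of $G$, normal in $E$, with trivial intersection. If $(s_v)$ is global in each $E/N_i$, it is global in $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix one such section $s$ and a finite Galois extension $K/F$ such that $s(\Gamma_K)$ centralises $G$. If $s'$ is another, the cocycle $s's^{-1}$ restricts to a homomorphism on $\Gamma_K$ which is trivial on the decomposition groups at all finite places. By Chebotarev's theorem the cocycle factors through $\Gal(K/F)$.

(ii) Every open subgroup $U$ of $G$ which is normal in $E$ contains some $N_i$. Hence the matching sections of $E/U$ form a non-empty finite set. An element of the inverse limit of these sets is a section of $E$. It matches the family, because for each $v$ the elements of $G$ which conjugate it to $s_v$ modulo $U$ form a directed family of non-empty compact sets.
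\end{proof}

For a profinite $\Gamma_F$-module $A$ put $D(A)=\Hom_{\mathrm{cont}}(A,\mu_\infty)$, and write $-^\vee$ for the Pontryagin dual. We use two parts of Poitou--Tate duality for finite $A$ \cite[I.4]{Mi}: the pairing
\[\langle\ ,\ \rangle\colon\Sha^2(F,A)\times\Sha^1(F,D(A))\to\Q/\Z\]
is perfect, and $H^1(\Gamma_F,A)\to\prod'_vH^1(\Gamma_v,A)\to H^1(\Gamma_F,D(A))^\vee$ is exact.

\begin{proposition}\label{rho}
To a local family $(s_v)$ in an extension $E$ with abelian kernel $A$ one can attach an element $\rho\in H^1(\Gamma_F,D(A))^\vee$ with the following properties.
\begin{enumerate}
\item[(i)] It is compatible with push-out along maps of $\Gamma_F$-modules $A\to B$.
\item[(ii)] Passing to another local family $(c_vs_v)$ adds $\sum_v\inv_v(c_v\cup\chi)$ to $\rho(\chi)$.
\item[(iii)] If $A$ is finite and $\chi\in\Sha^1(F,D(A))$, then $\rho(\chi)=\pm\langle[E],\chi\rangle$.
\item[(iv)] $\rho=0$ if and only if the family is global.
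\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $A$ is finite. Choose a continuous set-theoretic splitting $u\colon\Gamma_F\to E$, with factor set $e$, and write $s_v=a_vu|_{\Gamma_v}$. Then $e|_{\Gamma_v}=-da_v$, and $a_v$ factors through $\Gamma_v/I_v$ for almost all $v$. Let $\chi$ be a $1$-cocycle with values in $D(A)$. Since $H^3(\Gamma_F,\overline F^\times)=0$, there is a $2$-cochain $h$ with values in $\overline F^\times$ such that $dh=e\cup\chi$. Then $a_v\cup\chi+h$ is a $2$-cocycle on $\Gamma_v$, and we put
\[\rho(\chi)=\sum_v\inv_v(a_v\cup\chi+h).\]
For almost all $v$ this cocycle is unramified and takes unit values, so the sum is finite. It is independent of $h$ by the reciprocity law for $\Br(F)$. Replacing $u$ by $bu$ replaces $(a_v,h)$ by $(a_v-b,h+b\cup\chi)$, which changes nothing. Replacing $\chi$ by $\chi+d\psi$ and $h$ by $h+e\cup\psi$ changes the local cocycle by $-d(a_v\cup\psi)$. Thus $\rho$ is well defined.

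Properties (i) and (ii) are immediate, and for locally trivial $\chi$ our formula is the cochain description of the Poitou--Tate pairing. If $\rho=0$, then $E$ splits by (iii). Taking $u$ to be a homomorphism and $h=0$, we see that $(a_v)$ is orthogonal to $H^1(\Gamma_F,D(A))$. It therefore comes from a global cocycle $a$, and $au$ matches the family. Conversely, taking for $u$ a matching section gives $\rho=0$.

For profinite $A$ we pass to the limit over the finite quotients, using (i). Property (iv) then follows from Lemma \ref{compact}.
\end{proof}

Now let $X$ be a variety and $\Delta$ the maximal pro-$M$ quotient of $\pi_1(\overline X)$. For either of our two series put
\[\Delta_n=\Delta/\Delta^{[n+1]},\qquad T_n=\Delta^{[n]}/\Delta^{[n+1]},\]
and let $\Pi_n$ be the quotient of $\pi_1(X)$ which is an extension with kernel $\Delta_n$. Thus $\Pi_0=\Gamma_F$. The group $\Pi_{n-1}$ acts on the abelian group $T_n$, in the nilpotent case through $\Gamma_F$.

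A point $y$ of $X$ over a field gives a conjugacy class of sections $s_y$ over that field. For $x=(x_v)\in X(\A_F)$, the $s_{x_v}$ form a local family in $\pi_1(X)$. Indeed, a finite \'etale cover of $X$ spreads out to a finite \'etale cover of a model on which almost all $x_v$ are integral. We shall speak of sections matching $x$, and of $x$ being global in a given extension. These notions do not depend on the choice of the decomposition groups.

\begin{definition}
A \emph{framing} of $x$ at level $n\geq1$ consists of a section $s$ of $\Pi_{n-1}$ and, for each $v$, a lift $s_v\colon\Gamma_v\to\Pi_n$ of $s|_{\Gamma_v}$ in the conjugacy class of $s_{x_v}$. The $s_v$ form a local family in the preimage of $s(\Gamma_F)$ in $\Pi_n$, so that Proposition \ref{rho} gives an element
\[\rho\in H^1(\Gamma_F,D(s^*T_n))^\vee .\]
We let $\rec_n(x)$ be the set of elements obtained from all framings of $x$ at level $n$. We put $R_0(X)=X(\A_F)$ and
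\[R_n(X)=\{x\in R_{n-1}(X):\text{ some element of }\rec_n(x)\text{ is zero}\}.\]
\end{definition}

In the nilpotent case all the values lie in the single group $\mathfrak G_n=H^1(\Gamma_F,D(T_n))^\vee$, as in \cite{K}.

\begin{corollary}\label{global}
An adelic point lies in $R_n(X)$ if and only if it is global in $\Pi_n$. In particular, $X(F)\subseteq R_n(X)$, and $\rec_n(x)$ is non-empty for $x\in R_{n-1}(X)$.
\end{corollary}
\begin{proof}
A framing with $\rho=0$ gives a matching section of $\Pi_n$ by Proposition \ref{rho}(iv). Conversely, if $\tilde s$ is a matching section of $\Pi_n$, then $x\in R_{n-1}(X)$ by induction. The image of $\tilde s$ in $\Pi_{n-1}$ and the restrictions $\tilde s|_{\Gamma_v}$ form a framing with $\rho=0$. Finally, any matching section of $\Pi_{n-1}$ is part of a framing, because $\Delta_n\to\Delta_{n-1}$ is surjective.
\end{proof}

\section{The Galois action on the nilpotent quotients}

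In this section $X$ is normal and we are in the nilpotent case. For $\ell\in M$ we write $T_i\otimes\Q_\ell$ for the tensor product over $\widehat\Z$.

\begin{lemma}\label{weights}
There are a finite Galois extension $K/F$ and a Jacobian $J$ over $K$ such that, for all $i\geq1$ and $\ell\in M$, every composition factor of the $\Gamma_K$-representation $T_i\otimes\Q_\ell$ is a direct summand of $V_\ell(J)^{\otimes m}$ for some $m\geq1$. No subquotient of this representation has non-zero invariants under the decomposition group at a finite place of $K$.
\end{lemma}
\begin{proof}
We may assume $\dim X>0$. Since $X$ is normal, the geometric fundamental group of a smooth dense affine open subset surjects onto $\pi_1(\overline X)$. By the Bertini--Lefschetz theorem, so does that of a smooth curve $C$ in this subset, defined over some $K$. Let $J$ be the Jacobian of a projective curve of positive genus dominating the completion of $C$, and enlarge $K$ so that the missing points of $C$ are rational. Then the composition factors of $T_1\otimes\Q_\ell$ occur in $V_\ell(J)$ or are equal to $\Q_\ell(1)$, which is a quotient of $V_\ell(J)^{\otimes2}$. Iterated commutators give a surjection $T_1^{\otimes i}\to T_i$. The representations $V_\ell(J)^{\otimes m}$ are semisimple by the theorems of Faltings \cite{Fal} and Chevalley, so the first claim follows.

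By \cite[Proposition 4.2]{O}, a consequence of the weight-monodromy property of abelian varieties, $V_\ell(J)^{\otimes m}$ has no local invariants for $m\geq1$ at any finite place, including those above $\ell$. This gives the second claim.
\end{proof}

The next lemma adapts an argument with homotheties which goes back to Serre. Its use for several classes at once is due to Stoll \cite[\S3]{S} and Porowski \cite{Por}. We need a version which involves only finitely many primes and a given open subset of the Galois group.

\begin{lemma}\label{separate}
Let $J$ be an abelian variety over a number field $K$, let $M_0$ be a finite set of primes, and let $\mathcal N$ be the kernel of the action of $\Gamma_K$ on $\prod_{\ell\in M_0}T_\ell J$. For $j=1,\dots,r$ let $\Lambda_j$ be a stable lattice in a subquotient of $V_{\ell_j}(J)^{\otimes m_j}$, with $\ell_j\in M_0$ and $m_j\geq1$, and let $c_j\colon\Gamma_K\to\Lambda_j$ be a continuous cocycle which is not a coboundary. Then every open set $U\subseteq\Gamma_K$ which meets $\mathcal N$ has a non-empty open subset $U'$ such that
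\[c_j(\sigma)\notin(\sigma-1)\Lambda_j\qquad\text{for all }\sigma\in U'\text{ and all }j.\]
\end{lemma}
\begin{proof}
The set $U_j=\{\sigma:c_j(\sigma)\notin(\sigma-1)\Lambda_j\}$ is open, because $\Lambda_j$ is compact.

Suppose that the class of $c_j$ is torsion. Then $c_j(\sigma)=(\sigma-1)t$ for some $t\in\Lambda_j\otimes\Q$ outside $\Lambda_j$. Hence $U_j$ contains every $\sigma$ which does not have the eigenvalue $1$ on $\Lambda_j\otimes\Q$. By Weil's theorem this includes the Frobenius elements at almost all places, so $U_j$ is dense in $\Gamma_K$.

Suppose that the class is not torsion. By Bogomolov's theorem \cite{Bo}, some element of $\Gamma_K$ acts on $T_{\ell_j}J$ as a scalar $\lambda$ of infinite order. Passing to a power and then to its pro-$\ell_j$ component, we may assume that it acts trivially on the other $T_\ell J$, $\ell\in M_0$. It is then central in $\Gamma_K/\mathcal N$, so that $H^1(\Gamma_K/\mathcal N,\Lambda_j)$ is killed by $\lambda^{m_j}-1$. Therefore $c_j|_{\mathcal N}$ is a non-zero homomorphism to a torsion-free group. Its kernel is nowhere dense in $\mathcal N$, so $U_j\cap\mathcal N$ is dense in $\mathcal N$.

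The intersection of $U$ with the $U_j$ of the second kind is thus open and non-empty. It remains so after intersecting with the $U_j$ of the first kind.
\end{proof}

The group $\Delta_n$ is the pro-$M$ completion of a finitely generated nilpotent group, so its torsion subgroup is finite. Let $\Delta_n'$ and $\Pi'_n$ be the quotients of $\Delta_n$ and $\Pi_n$ by this subgroup. The kernel $T_n'$ of $\Delta'_n\to\Delta'_{n-1}$ contains the image of $T_n$ with finite index. It is central, because roots are unique in a torsion-free nilpotent group. Hence it is a product of lattices in the spaces $T_n\otimes\Q_\ell$. The following proposition extends the injectivity statements of \cite[\S2]{K}; for curves see also \cite{Sa,Por}.

\begin{proposition}\label{rigid}
Let $v$ be a finite place.
\begin{enumerate}
\item[(i)] Every section $\Gamma_v\to\Pi_n'$ has trivial centraliser in $\Delta_n'$.
\item[(ii)] If two conjugate sections $\Gamma_v\to\Pi'_n$ agree in $\Pi'_{n-1}$, they differ by a coboundary with values in $T_n'$.
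\item[(iii)] Two sections $\Gamma_F\to\Pi_n'$ which are conjugate at almost all places are conjugate.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{weights} the $T_i'$ have no $\Gamma_v$-invariants. This gives (i), and (ii) follows from (i) for $n-1$. By (ii) and induction, (iii) reduces to the following claim: if $T$ is a stable lattice in $T_i\otimes\Q_\ell$, a class in $H^1(\Gamma_F,T)$ which vanishes at almost all places is zero. Restriction to the field $K$ of Lemma \ref{weights} is injective, since $T^{\Gamma_K}=0$. Filter $T$ by saturated $\Gamma_K$-submodules with rationally irreducible graded pieces. As no subquotient has local invariants, the long exact sequences reduce the claim to these pieces. There it follows from Lemma \ref{separate} and Chebotarev's theorem.
\end{proof}

Let $x\in X(\A_F)$, and represent $x_v$ by $s_v\colon\Gamma_v\to\Pi_n$. Consider those $g\in\Delta_n$ which commute with $s_v(\Gamma_v)$ modulo $T_n$. Sending $g$ to the cocycle $\sigma\mapsto gs_v(\sigma)g^{-1}s_v(\sigma)^{-1}$ defines a homomorphism to $H^1(\Gamma_v,T_n)$, because $T_n$ is central. For the same reason its image $H_v$ depends only on $x_v$. Let $\mathfrak I_n(x)\subseteq\mathfrak G_n$ be the subgroup of the functionals $\chi\mapsto\sum_v\inv_v(c_v\cup\chi)$ with $c_v\in H_v$. These sums are finite, since conjugating a local family gives a local family.

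\begin{theorem}\label{values}
Let $X$ be a normal variety and $x\in R_{n-1}(X)$.
\begin{enumerate}
\item[(i)] The set $\rec_n(x)$ is a finite union of cosets of $\mathfrak I_n(x)$.
\item[(ii)] If $\Delta_{n-1}$ is torsion-free, then $\rec_n(x)$ is a single coset, and $\mathfrak I_n(x)$ is finite and killed by $2$. If moreover $2\notin M$ or $F$ is totally imaginary, then $\rec_n$ is an ordinary map $R_{n-1}(X)\to\mathfrak G_n$.
\item[(iii)] Condition {\rm[Coh 1]} implies {\rm[Coh 2]}. If $X$ satisfies Kim's hypotheses and $M$ is the set of odd primes, then $R_n(X)=X(\A_F)^{n+1}_n$, and $\rec_n$ extends Kim's map of the same name.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{rho}(ii), the framings with a given section $s$ contribute exactly one coset of $\mathfrak I_n(x)$. Conjugate sections contribute the same coset. By Proposition \ref{rigid}(iii), we may conjugate all matching sections of $\Pi_{n-1}$ so that they induce the same section $s'$ of $\Pi'_{n-1}$. They are then sections of the preimage of $s'(\Gamma_F)$, an extension whose kernel is the torsion subgroup of $\Delta_{n-1}$. By Proposition \ref{rigid}(i) they are conjugate in this extension at all finite places. Lemma \ref{compact}(i) now gives (i).

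If $\Delta_{n-1}$ is torsion-free, only one section is left, and $H_v=0$ for finite $v$ by Proposition \ref{rigid}(i). For real $v$ the group $H^1(\Gamma_v,T_n)$ is finite and killed by $2$, and it vanishes if $2\notin M$. This proves (ii).

The first claim of (iii) is contained in Lemma \ref{weights}. The set $X(\A_F)^{n+1}_n$ consists of the points whose local classes in the pro-$M'$ quotient of $\Delta_n$ come, for each finite $M'\subseteq M$, from a global class unramified almost everywhere \cite[Proposition 3.1]{O}. The ramification condition is automatic \cite[Lemma 3.10]{O}, so this set is $R_n(X)$ by Lemma \ref{compact} and Corollary \ref{global}. Kim defines his map on the set $X(\A_F)_n$ of points for which $s$ has a suitable lift $\tilde s$ to $\Pi_n$, by pairing the cocycles $s_v\tilde s^{-1}$ with $\chi$. By Proposition \ref{rho}(ii) and (iv), the result is $\rho(\chi)$.
\end{proof}

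\section{Reciprocity and descent}

We return to an arbitrary variety and to both series. Torsors over $X$ under a finite $F$-group scheme $G$ correspond to conjugacy classes of morphisms of extensions $\pi_1(X)\to G(\overline F)\rtimes\Gamma_F$, and their twists correspond to sections of the target. An adelic point survives the torsor precisely if it is global in $G(\overline F)\rtimes\Gamma_F$; see \cite{HS}. (Local lifts automatically form an adelic point, because the torsor is finite over $X$.) If $G(\overline F)\in\CC_n$, the morphism factors through $\Pi_n$. We obtain the following description.
\begin{quote}
$(*)$ An adelic point lies in $X(\A_F)^{\CC_n}$ if and only if it is global in $E$ for every morphism from $\Pi_n$ to a \emph{split} extension $E$ with kernel in $\CC_n$.
\end{quote}
Without a rational point, we do not know in advance that the quotients of $\Pi_n$ split. We shall embed them into split extensions, without leaving $\CC_n$ and without losing the Poitou--Tate obstructions.

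\begin{lemma}\label{enlarge}
Let $\Lambda\to\Gamma_F$ be an extension with finite kernel, let $t_1,\dots,t_r$ be sections (not necessarily distinct), and let $A$ be a finite $\Lambda$-module which is an $M$-group. Suppose that we are given
\[e\in H^2(\Gamma_F,t_1^*A),\qquad\chi_j\in H^1(\Gamma_F,D(t_j^*A))\quad(1\leq j\leq r).\]
Then $A$ embeds into a finite $\Lambda$-module $B$, again an $M$-group, such that $e$ maps to zero in $H^2(\Gamma_F,t_1^*B)$ and each $\chi_j$ lifts to $H^1(\Gamma_F,D(t_j^*B))$.
\end{lemma}
\begin{proof}
We work with discrete modules. Let $\mu$ be the $M$-primary part of $\mu_\infty$, let $\Lambda_j$ be the open subgroup $t_j(\Gamma_F)$, and let $Q_j=\mathrm{Map}(\Lambda/\Lambda_j,\mu)$ be the module coinduced from the $\Lambda_j$-module $\mu$. Put $Q=\bigoplus_jQ_j$. As $\mu$ is divisible, Shapiro's lemma gives
\[\Ext^1_\Lambda(B,Q)=\bigoplus_jH^1(\Gamma_F,D(t_j^*B)),\]
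functorially in finite $\Lambda$-modules $B$ which are $M$-groups. Thus $(\chi_j)$ defines an exact sequence
\[0\to Q\to\tilde A\to A\to0.\]

As a $\Lambda_1$-module, $Q$ is a finite sum of modules coinduced from $\mu$ on open subgroups. For every number field $K$ we have $H^3(\Gamma_K,\mu_\infty)=H^3(\Gamma_K,\overline F^\times)=0$. Hence $H^3(\Lambda_1,Q)=0$, and $e$ lifts to $H^2(\Lambda_1,\tilde A)$.

Embed $\tilde A$ into the module $\tilde B$ of continuous maps $\Lambda\to\tilde A$, which is acyclic for $\Lambda_1$. Then $A\subseteq\tilde B/Q$, and $e$ dies in $H^2(\Lambda_1,\tilde B/Q)$. The module $\tilde B/Q$ is discrete and $M$-primary torsion, so $e$ already dies in a finite submodule $B$ containing $A$. The preimage of $B$ in $\tilde B$ defines a class in $\Ext^1_\Lambda(B,Q)$ which restricts to $(\chi_j)$.
\end{proof}

\begin{proposition}\label{splitting}
Let $n\geq1$, and suppose that $x\in X(\A_F)^{\CC_n}$ is global in $\Pi_{n-1}$. Then every quotient extension $E$ of $\Pi_n$ with finite kernel splits.
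\end{proposition}
\begin{proof}
Let $G$ be the kernel of $E\to\Gamma_F$, and put $A=G^{[n]}$. Since $E/A$ is a quotient of $\Pi_{n-1}$, it has a section matching $x$. By Lemma \ref{compact} it has only finitely many, say $t_1,\dots,t_r$. Let $E_j\subseteq E$ be the preimage of $t_j(\Gamma_F)$. Its class $e_j$ lies in $\Sha^2(F,t_j^*A)$, because $t_j$ matches $x$.

Assume that $E$ does not split. Then no $e_j$ is zero, and we can choose $\chi_j\in\Sha^1(F,D(t_j^*A))$ with $\langle e_j,\chi_j\rangle\neq0$. Apply Lemma \ref{enlarge} to $e_1$ and the $\chi_j$. In the solvable case we take $\Lambda=E/A$. In the nilpotent case $A$ is central in $G$, and we take $\Lambda=\Gamma_F$ with $r$ copies of the identity section. Let $B$ be the resulting module, and form the push-out
\[E'=(B\rtimes E)/\{(-a,a):a\in A\}.\]
The kernel $G'=BG$ of $E'\to\Gamma_F$ is an extension of $G/A\in\CC_{n-1}$ by $B$, and $B$ is central in $G'$ in the nilpotent case. In both cases $G'\in\CC_n$. Moreover $E'$ splits, since $t_1$ lifts to it.

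By $(*)$, some section $t'$ of $E'$ matches $x$. Its image in $E'/B=E/A$ is one of the $t_j$. As $G'=BG$, we can represent each $x_v$ by a section $s_v\colon\Gamma_v\to E$ which is conjugate to $t'|_{\Gamma_v}$ by an element of $B$. Then $(s_v)$ is a local family in $E_j$ which becomes global after push-out along $A\to B$. By Proposition \ref{rho}(i) and (iv), its invariant $\rho$ vanishes on the image of $H^1(\Gamma_F,D(t_j^*B))$, and in particular on $\chi_j$. But $\rho(\chi_j)=\pm\langle e_j,\chi_j\rangle\neq0$ by Proposition \ref{rho}(iii). This is a contradiction.
\end{proof}

We can now prove the comparison theorem.

\begin{theorem}\label{main}
Let $X$ be any variety over $F$ and $M$ any set of primes. In the nilpotent and in the solvable case we have $R_n(X)=X(\A_F)^{\CC_n}$ for all $n\geq0$. In particular, $R_\infty(X)$ is the descent set for all finite nilpotent, respectively solvable, $M$-groups.
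\end{theorem}
\begin{proof}
The inclusion $\subseteq$ follows from Corollary \ref{global} and $(*)$. We prove the other by induction, the case $n=0$ being trivial. Let $x\in X(\A_F)^{\CC_n}$. Then $x$ is global in $\Pi_{n-1}$. Every quotient extension of $\Pi_n$ with finite kernel splits by Proposition \ref{splitting}, so $x$ is global in it by $(*)$. By Lemma \ref{compact}, $x$ is global in $\Pi_n$, which means that $x\in R_n(X)$.
\end{proof}

\section{The length of the filtration}

We now construct varieties with torsion-free $T_i$ on which two points are first told apart at a prescribed level of the lower central series. They are cut out of \'etale covers of a power of a curve. The subgroups defining these covers are modelled on the subdirect products, built from polynomial sequences, of Bridson, Howie, Miller and Short \cite{BHMS}.

Fix $n\geq2$, put $k=n+2$, and let $\ell\geq k$ be a prime. In the ring $O=\Z_\ell^k$ let $t=(0,1,\dots,k-1)$, and define
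\[O_i=\ell O+\Z_\ell+\Z_\ell t+\dots+\Z_\ell t^i\qquad(i\geq1).\]
These submodules increase with $i$ and satisfy $O_iO_j=O_{i+j}$. By Vandermonde's determinant, $O_i=O$ if and only if $i>n$.

Let $C$ be a smooth projective curve of genus two over $F$ with a rational point $c$, for example $y^2=x^5+1$. Put $\pi=\pi_1(\overline C,c)$, let $P$ be its maximal pro-$\ell$ quotient, and put $L_i=P^{[i]}/P^{[i+1]}$. The lower central quotients of a surface group are free abelian \cite{Lab}, so the $L_i$ are free $\Z_\ell$-modules. They are non-zero, since $P$ has a free pro-$\ell$ quotient of rank two.

As $n<\ell$, Lazard's correspondence \cite{Laz} identifies $P/P^{[n+1]}$ with a Lie algebra $\mathfrak p$ over $\Z_\ell$, compatibly with closed subgroups, automorphisms and lower central series. The submodule
\[\mathfrak h=\sum_{i=1}^n\mathfrak p^{[i]}\otimes O_i\subseteq\mathfrak p\otimes O=\mathfrak p^k\]
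is an open Lie subalgebra. Let $H\subseteq P^k$ and $\tilde H\subseteq\pi^k$ be the preimages of the corresponding subgroup. They are stable under $\Gamma_F$.

\begin{lemma}\label{subgroup}
\begin{enumerate}
\item[(i)] For all $i\geq1$ we have $H^{[i]}=H\cap(P^{[i]})^k$ and $H^{[i]}/H^{[i+1]}=L_i\otimes O_i$.
\item[(ii)] The maximal pro-$\ell$ quotient of $\tilde H$ is $H$. For $p\neq\ell$, the inclusion $\tilde H\subseteq\pi^k$ induces an isomorphism of maximal pro-$p$ quotients.
\end{enumerate}
In particular, all lower central quotients of $\tilde H$ are torsion-free.
\end{lemma}
\begin{proof}
(i) Put $H_i=H\cap(P^{[i]})^k$, so that $H^{[i]}\subseteq H_i$. Split the lower central filtration of the $\Z_\ell$-module $\mathfrak p$. Since the $O_i$ increase, this gives $\mathfrak h=\bigoplus_{i\leq n}L_i\otimes O_i$. Hence $H_i/H_{i+1}=L_i\otimes O_i$ for $i\leq n$. The same holds for $i>n$, where $H_i=(P^{[i]})^k$ and $O_i=O$. Now
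\[[L_1\otimes O_1,L_i\otimes O_i]=L_{i+1}\otimes O_{i+1},\]
so by induction $H^{[j]}$ surjects onto $H_j/H_{j+1}$ for every $j$. Thus the closed subgroup $H^{[i]}$ is dense in $H_i$.

(ii) The kernel of $\tilde H\to H$ is the kernel of $\pi^k\to P^k$, which has no non-trivial pro-$\ell$ quotient. This gives the first claim. Let $N\subseteq\pi$ be the preimage of $\ell\mathfrak p$, a normal subgroup of $\ell$-power index. The group $\tilde H$ contains $N^k$ and the diagonal copy of $\pi$. With coefficients in $\Z/p$, restriction from $\pi^k$ to $\tilde H$ is injective in all degrees, as the index is prime to $p$. In degree one it is bijective, because
\[H^1(\tilde H)=H^1(N^k)^{\tilde H}=\bigl(H^1(N)^\pi\bigr)^k=H^1(\pi^k).\]
By Stallings' criterion (see \cite[\S1.6]{NSW}), a homomorphism which is bijective on $H^1(-,\Z/p)$ and injective on $H^2(-,\Z/p)$ induces an isomorphism of maximal pro-$p$ quotients.
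\end{proof}

We shall use the Lefschetz theorems in the following form.
\begin{quote}
(L) If $V'$ is a smooth ample divisor of dimension at least three in a smooth projective variety $V$, then $\pi_1(V')\to\pi_1(V)$ is bijective and $\Br(V)\to\Br(V')$ is surjective.
\end{quote}
For the second claim, note that $H^i(\overline V,\mu_m)\to H^i(\overline{V'},\mu_m)$ is bijective for $i\leq2$. Hence so is $H^2(V,\mu_m)\to H^2(V',\mu_m)$, and the Kummer sequence applies.

\begin{theorem}\label{strict}
Let $F$ be a number field, $n\geq2$, and $\ell\geq n+2$ a prime. There are smooth projective threefolds $X$ and $W$ over $F$, whose geometric fundamental groups have torsion-free lower central quotients, with the following properties in the nilpotent case.
\begin{enumerate}
\item[(i)] $X$ has a rational point, and $R_0(X)\supsetneq R_1(X)\supsetneq\dots\supsetneq R_n(X)$ whenever $\ell\in M$. Kim's maps $\rec_1,\dots,\rec_n$ on $X$ are all non-zero.
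\item[(ii)] $W(\A_F)^{\Br}\cap W(\A_F)^{\mathrm{Nil}_{n-1}}\neq\emptyset$, but $R_n(W)=\emptyset$ whenever $\ell\in M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V\to C^k$ be the \'etale cover corresponding to $\tilde H\rtimes\Gamma_F\subseteq\pi^k\rtimes\Gamma_F$. Its fibre $Z$ over $(c,\dots,c)$ is the $\Gamma_F$-set $\pi^k/\tilde H$, and the trivial coset is a rational point $b$. Let $K$ be the splitting field of $Z$. By Bertini's theorem, successive smooth hypersurface sections of large degree containing $Z$ cut out a threefold $X\subseteq V$. By (L) and Lemma \ref{subgroup}, $\pi_1(\overline X)=\tilde H$ has torsion-free lower central quotients. By Theorem \ref{values}, $X$ satisfies Kim's hypotheses.

(i) Let $1\leq i\leq n$. Choose $g\in\pi^k$ with trivial image in the maximal pro-$p$ quotient for all $p\neq\ell$, and whose image in $P^k$ lies in $(P^{[i]})^k$ and has class
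\[\bar g\in(L_i\otimes O)\smallsetminus(L_i\otimes O_i).\]
Let $b'\in Z(K)$ be the coset $g^{-1}\tilde H$. Its section is $gs_bg^{-1}$, which differs from $s_b$ by the cocycle
\[\Gamma_K\to\tilde H,\qquad\sigma\mapsto g\cdot{}^\sigma g^{-1}.\]
By Lemma \ref{subgroup}, this cocycle takes values in $\tilde H^{[i]}$. Its image in $L_i\otimes O_i$ is $\sigma\mapsto\bar g-\sigma\bar g$.

Let $v_0$ be any finite place which splits completely in $K$. Define $x\in X(\A_F)$ by $x_{v_0}=b'$ and $x_v=b$ for $v\neq v_0$. Then $s_b$ matches $x$ in $\Pi_{i-1}$, for every $M$. Suppose that $\ell\in M$ and that $x$ is global in $\Pi_i$. By Proposition \ref{rigid}(iii), $s_b$ matches $x$ in $\Pi_i$. By Proposition \ref{rigid}(ii) there is then an $h\in L_i\otimes O_i$ such that $\bar g-h$ is $\Gamma_{v_0}$-invariant. This element of $T_i\otimes\Q_\ell$ is non-zero, contradicting Lemma \ref{weights}. Hence $x\in R_{i-1}(X)\smallsetminus R_i(X)$. Since its global class at level $i-1$ is that of the base point $b$, the point $x$ lies in the domain of Kim's $\rec_i$, and this map does not vanish on it.

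(ii) Take $i=n$. We first show that $x\in V(\A_F)^{\Br}$ for almost all choices of $v_0$. Let $a\colon V\to\mathcal A$ be the Albanese map with $a(b)=0$. As $n\geq2$, our cocycle is trivial in $\tilde H^{\mathrm{ab}}$. Thus $a(b')$ is divisible in $\mathcal A(K)$, and it is zero by the Mordell--Weil theorem. It follows that $x$ is orthogonal to $a^*\Br(\mathcal A)$.

This subgroup has finite index in $\Br(V)$. Indeed, let $\Br_1$ denote the algebraic part of the Brauer group. The map $\Br_1(\mathcal A)\to H^1(\Gamma_F,\Pic\overline{\mathcal A})$ is surjective and $\Pic^0\overline{\mathcal A}=\Pic^0\overline V$. Therefore $a^*\Br(\mathcal A)$ contains the kernel of
\[\Br_1(V)\to H^1(\Gamma_F,\NS\overline V).\]
The target is finite, since $\tilde H^{\mathrm{ab}}$, and with it $\NS\overline V$, is torsion-free. Next, $V$ has a finite \'etale cover $(C')^k$, where $C'\to C$ corresponds to $N\rtimes\Gamma_F$ and $N$ is as in the proof of Lemma \ref{subgroup}. The Galois invariants of the geometric Brauer group of a product of curves over a number field are finite \cite[Theorem A]{SZ}. The kernel of $\Br(\overline V)\to\Br(\overline{C'}{}^k)$ is killed by the degree of the cover, so it is finite too. Hence $\Br(V)/\Br_1(V)$ is finite, which proves our claim.

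Finitely many Brauer classes on the proper variety $V$ vanish on $V(F_v)$ for almost all $v$. We can therefore choose $v_0$ so that $x\in V(\A_F)^{\Br}$, and then $x\in X(\A_F)^{\Br}$ by (L). By Theorem \ref{main}, $x$ fails to survive some torsor under an $\ell$-group of class $\leq n$. Apply Proposition \ref{hasse} of the Appendix to this torsor. It gives a threefold $W$ with the same fundamental group, such that $R_n(W)=\emptyset$ whenever $\ell\in M$, and a lift of $x$ to $W(\A_F)$. This lift is orthogonal to $\Br(W)$, and it is global in $\Pi_{n-1}$ for every $M$.
\end{proof}

If torsion is allowed, examples are easier to find, and they also show that Theorem \ref{main} cannot be extended beyond solvable groups.

\begin{proposition}\label{finitegroups}
Let $G$ be a finite group and $N\neq1$ a normal subgroup. There is a smooth projective threefold $W$ over $F$ with $\pi_1(W)=G\times\Gamma_F$ and $W(\A_F)^{\text{\rm f-cov}}=\emptyset$, which has an adelic point that is global in $(G/N)\times\Gamma_F$.
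\end{proposition}
\begin{proof}
The Godeaux--Serre construction \cite[\S20]{Se} gives a smooth three-dimensional complete intersection $Y\subseteq\PP^r$ with a free action of $G$. It is the preimage of a general linear section of $\PP^r/G$, which we may require to pass through the image $b$ of a rational point with trivial stabiliser. Put $X=Y/G$. Then $\pi_1(X)=G\times\Gamma_F$, and $b$ corresponds to the trivial homomorphism $\Gamma_F\to G$.

Let $1\neq g\in N$. As in \cite{Ha}, apply the Lang--Weil estimate to the twist by $g$ of the reduction of $Y$ at a large place $v_0$. By Hensel's lemma we obtain $x_{v_0}\in X(F_{v_0})$ whose homomorphism $\Gamma_{v_0}\to G$ is unramified and sends Frobenius to $g$. Put $x_v=b$ for $v\neq v_0$. Then $x$ is global modulo $N$, but by Chebotarev's theorem it does not survive $Y$. Now apply Proposition \ref{hasse}.
\end{proof}

\noindent\textbf{Example.} For $G=N=A_5$ we get $R_\infty(W)=W(\A_F)\neq\emptyset$ for both series, although the finite descent set is empty. If $G$ is solvable of derived length $n$ and $N$ is the last non-trivial term of its derived series, then $W(\A_F)^{\mathrm{Sol}_{n-1}}\neq\emptyset=W(\A_F)^{\mathrm{Sol}_n}$. The choice $G=S_3$, $N=A_3$ shows that solvable reciprocity is strictly stronger than nilpotent reciprocity.

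\section{Kim's conjecture for curves with a quotient of rank zero}

In this section $X$ is a smooth projective curve of genus at least two, $J$ is its Jacobian, and we are in the nilpotent case. The $T_i$ are torsion-free \cite{Lab}, and $T_i\otimes\Q_\ell$ is a quotient of $V_\ell(J)^{\otimes i}$. Let $\Pi^{(\ell)}$ be the geometrically pro-$\ell$ quotient of $\pi_1(X)$. We use the following theorem of Mochizuki \cite[Theorem 19.1]{Mo}: if $K$ is a number field or a finite extension of $\Q_\ell$ containing $F$, then distinct points of $X(K)$ give non-conjugate sections of the geometrically pro-$\ell$ fundamental group of $X_K$.

\begin{theorem}\label{curves}
Let $f\colon X\to A$ be a non-constant morphism to an abelian variety such that $A(F)$ is finite and $\Sha(A)[\ell^\infty]$ is finite for almost all $\ell$. Suppose that $M$ contains almost all primes. Then for every $x\in R_\infty(X)$ there is a point $z\in X(F)$ such that $x_v=z$ for all places $v$ above primes in $M$. In particular, taking for $M$ the odd primes, $X(F_v)_\infty=X(F)$ for all finite $v\nmid2$.
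\end{theorem}
\begin{proof}
By Corollary \ref{global} and Lemma \ref{compact}, for each $\ell\in M$ there is a section $s_\ell$ of $\Pi^{(\ell)}$ matching $x$. Let $M'$ be the set of $\ell\in M$ such that $\ell\nmid\#A(F)$ and $\Sha(A)[\ell^\infty]$ is finite. Let $N$ be the product of the finitely many primes outside $M'$.

\emph{Step 1: if $v$ lies above $M'$, then $f(x_v)\in A[N^\infty]$.} For $\ell\in M'$, the section $f_*s_\ell$ defines a class in $H^1(\Gamma_F,T_\ell A)$ whose localisations are the Kummer classes of the $f(x_v)$. It lies in the inverse limit of the $\ell^j$-Selmer groups of $A$, which is zero. Hence $f(x_v)$ has trivial $\ell$-component in the profinite group $A(F_v)$. If $v$ lies above $p\in M'$, then $A(F_v)$ is the product of a pro-$p$ group and a finite group, and the claim follows.

\emph{Step 2: reduction to a finite subscheme.} Fix a non-empty finite set $M_0\subseteq M'$. Let $\phi\in\Gamma_F$ be a Frobenius element at a place of good reduction of $A$ which does not divide $N$. Replace $\phi$ by a positive power acting trivially on $A[N]$ and on $J[\ell]$ for $\ell\in M_0$. In the procyclic group generated by $\phi$, let $\sigma_0$ be the component of $\phi$ at the primes dividing $N$. Then $\sigma_0$ acts trivially on $T_\ell J$ for $\ell\in M_0$, and it acts as $\phi$ on $A[N^\infty]$. Its fixed points in $A[N^\infty]$ therefore form a finite group, contained in $A[N^j]$, say.

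Let $Z=f^{-1}(A[N^j])$, a finite subscheme of $X$. Let $L/F$ be a finite Galois extension over which all points of $Z$ and of $A[N^{j+1}]$ are rational. Let $K\subseteq L$ be the fixed field of $\sigma_0$, and put $U=\sigma_0\Gamma_L\subseteq\Gamma_K$. An element $\sigma\in U$ acts as $\sigma_0$ on $A[N^{j+1}]$, so its fixed points in $A[N^\infty]$ lie in $A[N^j]$ as well.

Consider a place $w$ of $\overline F$ above $M'$ which is unramified in $L$ and has a Frobenius element in $U$. Let $v$ be the place of $F$ below $w$. Then the decomposition group $\Gamma_w$ lies in $\Gamma_K$, so $K\subseteq F_v$, and Step 1 gives
\begin{equation}\label{inZ}
x_v\in Z(K).
\end{equation}

\emph{Step 3: there is a $z\in Z(K)$ such that $s_\ell|_{\Gamma_K}$ is conjugate to $s_z$ for all $\ell\in M_0$.} Suppose not. For each $z\in Z(K)$ choose $\ell\in M_0$ for which the two sections are not conjugate. By compactness there is a first level $i$ at which they are not conjugate. After conjugation they agree at level $i-1$, and at level $i$ they differ by a cocycle $c_z$ with values in the $\ell$-part of $T_i$, which is not a coboundary.

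Since $\sigma_0\in U$, Lemma \ref{separate} applies to $U$ and the $c_z$. By Chebotarev's theorem, some place $w$ as in Step 2 has a Frobenius element in the resulting open set $U'$. Then no $c_z$ is a coboundary on $\Gamma_w$. On the other hand, $x_v=z$ for some $z$ by \eqref{inZ}, and the sections $s_\ell$ match $x$. By Proposition \ref{rigid}(ii) this $c_z$ is a coboundary on $\Gamma_w$, a contradiction.

\emph{Step 4: conclusion.} Let $\ell\in M_0$ and $\tau\in\Gamma_F$. Over $L$, the section of ${}^\tau z$ is represented by
\[\sigma\mapsto s_\ell(\tau)\,s_z(\tau^{-1}\sigma\tau)\,s_\ell(\tau)^{-1}.\]
By Step 3 this is conjugate to $s_\ell|_{\Gamma_L}$, and hence to $s_z|_{\Gamma_L}$. Mochizuki's theorem gives ${}^\tau z=z$, so $z\in X(F)$. If $v\mid\ell$, the sections of $x_v$ and $z$ are conjugate over a finite extension of $F_v$, and the same theorem gives $x_v=z$.

This holds for every finite $M_0\subseteq M'$, so a single $z$ satisfies $x_v=z$ for all $v$ above $M'$. Finally, let $\ell$ be any prime in $M$. Then $s_\ell$ and $s_z$ are conjugate at almost all places. They are conjugate by Proposition \ref{rigid}(iii) and compactness, and so again $x_v=z$ for $v\mid\ell$.
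\end{proof}

\begin{corollary}
Kim's conjecture holds over $\Q$ for all modular curves $X_0(N)$ and $X_1(N)$ of genus at least two, at every odd prime.
\end{corollary}
\begin{proof}
The Jacobians of these curves have a non-zero quotient with finite Mordell--Weil and Tate--Shafarevich groups. This rests on work of Mazur, Kolyvagin--Logachev and Kato; see the proof of \cite[Corollary 8.8]{S}.
\end{proof}

\noindent\textbf{Remark.} The higher levels cannot be avoided here. On the Fermat quartic $x^4+y^4=z^4$, which is $X_0(64)$, the points $(1:0:1)$ and $(\sqrt{-1}:0:1)$ differ by a $4$-torsion class. Take the second point at a prime $p\equiv1\bmod4$ and the first at all other places. For $M$ the set of odd primes, this adelic point lies in $R_1(X)$, although its component at $p$ is irrational. For related phenomena, see \cite{CVV}.

\section{Appendix: From weak approximation to the Hasse principle}

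Here we prove the proposition used in Section 4. Turning a failure of approximation into a failure of the Hasse principle by means of a fibration is a familiar device; compare \cite{Poo}.

\begin{proposition}\label{hasse}
Let $X$ be a smooth projective threefold, $b\in X(F)$, and $v_0$ a finite place. Let $x$ be an adelic point with $x_v=b$ for $v\neq v_0$, which does not survive a torsor $Y\to X$ under a finite group scheme. Then there are a smooth projective threefold $W$ and a morphism $W\to X$ such that
\begin{enumerate}
\item[(i)] $\pi_1(W)\to\pi_1(X)$ is bijective and $\Br(X)\to\Br(W)$ is surjective;
\item[(ii)] $x$ lifts to $W(\A_F)$;
\item[(iii)] no adelic point of $W$ survives $Y\times_XW$.
\end{enumerate}
\end{proposition}
\begin{proof}
Only finitely many twists of $Y$ have adelic points \cite[Proposition 5.3.2]{Sk}, and the class of the fibre of $Y$ is locally constant on each $X(F_v)$. Hence there are a finite set $S\ni v_0$ of non-complex places and open neighbourhoods $U_v$ of $x_v$, for $v\in S$, such that no adelic point with components in these $U_v$ survives $Y$. As $x_{v_0}\neq b$, we may take $U_{v_0}$ to be compact and not to contain $b$.

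Choose $a_1,a_2\in F^\times$ independent modulo squares in $F_{v_0}^\times$. Choose $a_3\in F^\times$, different from $a_1,a_2,a_1a_2$, which is a non-square at $v_0$ and a square at all other finite places ramified in $F(\sqrt{a_1},\sqrt{a_2})$. The separable binary form
\[Q=(t^2-a_1u^2)(t^2-a_2u^2)(t^2-a_1a_2u^2)(t^2-a_3u^2)\]
has no zero in $\PP^1(F_{v_0})$. It has a zero at every other place, since at unramified and archimedean places one of $a_1,a_2,a_1a_2$ is a square.

Let $\mathcal B$ be the space of binary forms of degree $8$ over $F$. For $v\in S$, call a continuous map $\Phi\colon X(F_v)\to\mathcal B\otimes F_v$ \emph{good} if $\Phi(y)$ has no zero in $\PP^1(F_v)$ for $y\notin U_v$ and, when $v=v_0$, the form $\Phi(x_{v_0})$ has a simple zero in $\PP^1(F_{v_0})$. By compactness, the good maps form an open set in the uniform topology. There is a good map with $\Phi(b)=Q$. For $v\neq v_0$, interpolate between $Q$ at $b$ and a fixed form without zeros outside $U_v$. For $v=v_0$, take $Q$ outside $U_{v_0}$ and a fixed form with a simple zero on $U_{v_0}$.

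Embed $X$ in a projective space with coordinates $y_0,\dots,y_r$. Choose $d\in F$ which is a non-square at all $v\in S$, and define $h_0=y_0$ and $h_j=h_{j-1}^2-dy_j^{2^j}$. The form $h=h_r$ has no zero over $F_v$ for $v\in S$, so the affine variety $X^\circ=X\smallsetminus\{h=0\}$ contains all these $X(F_v)$. By the Stone--Weierstrass theorem (see \cite{Kap} for finite $v$) and weak approximation, $F[X^\circ]\otimes\mathcal B$ is dense in the product over $v\in S$ of the spaces of continuous maps. After correcting by a small constant, we obtain $\Phi\in F[X^\circ]\otimes\mathcal B$ with $\Phi(b)=Q$ which is good at all $v\in S$.

Write $\Phi=\Psi/h^m$, where $m\geq1$ and $\Psi$ is a section of the very ample bundle $\mathcal O(m\deg h)\boxtimes\mathcal O(8)$ on $X\times\PP^1$. The sections $\Psi$ with $(\Psi/h^m)(b)=Q$ form an affine chart of a linear system with base locus $\{b\}\times\{Q=0\}$. A general one has a smooth zero locus: away from the base locus by Bertini's theorem, and along it because $Q$ is separable. By weak approximation we may therefore perturb $\Psi$ so that $W=\{\Psi=0\}$ is smooth, while $\Phi$ stays good and $\Phi(b)=Q$.

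Property (i) follows from (L), since $X\times\PP^1$ has the same fundamental group and Brauer group as $X$. The fibre of $W$ over $b$ has $F_v$-points for $v\neq v_0$, and the fibre over $x_{v_0}$ has an $F_{v_0}$-point. This gives (ii). Finally, $W(F_v)$ maps into $U_v$ for all $v\in S$, which gives (iii).
\end{proof}

\end{document}
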